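# The exceptional locus for Hodge correspondences between a cubic fourfold and its variety of power sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ranestad and Voisin proved that a very general cubic fourfold $F$ has no nontrivial Hodge correspondence with $VSP(F,10)$. We show that in a dense Zariski open subset of the moduli space, only countably many cubics have a Hodge correspondence that is nonzero on transcendental cohomology. They are all defined over $\overline{\mathbb Q}$, and only $O(B^\varepsilon)$ of them have degree and logarithmic height at most $B$. We also show that exceptions exist. For a dense subset of a $10$-dimensional family of cubics, $VSP(F,10)$ is a smooth hyperkähler fourfold isogenous to the variety of lines of $F$.

## 1. Introduction

Let $V=\mathbb C^6$, and let $F\subset\mathbb P(V^*)$ be the cubic fourfold defined by $f\in S^3V$. Its variety of power sums
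$$X_F=VSP(F,10)\subset \mathrm{Hilb}_{10}(\mathbb P(V))$$
is the closure of the set of $10$-tuples of distinct points $[l_i]$ with $f\in\langle l_1^3,\dots,l_{10}^3\rangle$. A subscheme $Z\subset\mathbb P(V)$ is *apolar* to $f$ if $I_Z(3)$ annihilates $f$. For ten distinct points this is the condition just written.

Consider the pairs $(Z,[f])$ where $Z$ consists of ten points that impose independent conditions on cubics and are apolar to $f$. Their closure $\mathcal V$ is irreducible and has a projection $\pi:\mathcal V\to\mathbb P(S^3V)$. We call $F$ *regular* if $F$ is smooth, $\pi$ is smooth along $\pi^{-1}[f]$, and this fiber is $X_F$.

By the work of Iliev and Ranestad [IR, IR2], the general cubic is regular. For regular $F$, the fourfold $X_F$ is hyperkähler of $K3^{[2]}$ type. So is the variety of lines $L(F)$, whose $H^2$ is isomorphic to $H^4(F)$ by [BD]. Ranestad and Voisin asked whether the two fourfolds are isogenous, and proved the following.

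**Theorem 1.1** ([RV]). *If $F$ is very general, every morphism of Hodge structures $H^4(F,\mathbb Q)_{prim}\to H^2(X_F,\mathbb Q)$ is zero.*

Their proof specializes $F$ to a divisor that is not a Noether–Lefschetz divisor. Addington and Auel [AA] verified by point counting that this divisor and two others have this property. These arguments leave a countable union of subvarieties of unknown size on which the conclusion may fail.

The conclusion fails for a trivial reason when $F$ is *special*, that is, has a nonzero primitive Hodge class: such a class can be sent to the polarization. The real question concerns the transcendental cohomology. Put
$$H_1=H^4(F,\mathbb Q)_{prim}(2),\qquad H_2=H^2(X_F,\mathbb Q)_{prim}(1).$$
Let $T_i\subset H_i$ be the orthogonal complement of the Hodge classes, and let $\rho_i=22-\dim T_i$.

**Definition 1.2.** A regular cubic $F$ is *exceptional* if some morphism of Hodge structures $H_1\to H^2(X_F,\mathbb Q)(1)$ is nonzero on $T_1$. Since the $T_i$ are simple, this means that $T_1\cong T_2$.

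Let $\mathcal M$ be the moduli space of smooth cubic fourfolds. Let $\mathbb Q(F)$ be the field of moduli of $F$, and let $h$ be the logarithmic height for a fixed projective embedding of $\mathcal M$.

**Theorem 1.3.** *There is a dense Zariski open subset $\mathcal M_0\subset \mathcal M$, defined over $\overline{\mathbb Q}$ and consisting of regular cubics, with the following properties.*

*(i) Let $F\in\mathcal M_0$, and assume that $t=\operatorname{trdeg}\mathbb Q(F)$ is positive. Then $F$ is not exceptional. Thus there is a nonzero morphism $H^4(F,\mathbb Q)_{prim}\to H^2(X_F,\mathbb Q)$ if and only if $F$ is special.*

*More strongly, for all $a,b$, every Hodge class on $F^a\times X_F^b$ is a sum of products of a Hodge class on $F^a$ and a Hodge class on $X_F^b$. Moreover $\rho_1+\rho_2\le 20-t$.*

*(ii) For every $\varepsilon>0$, the number of exceptional $F\in\mathcal M_0$ with $[\mathbb Q(F):\mathbb Q]\le B$ and $h(F)\le B$ is $O_\varepsilon(B^\varepsilon)$.*

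In particular the exceptional locus in $\mathcal M_0$ is countable. The cubics with integer coefficients bounded by $N$ give only $O((\log N)^\varepsilon)$ of its points. For non-special cubics there is also a restriction that holds outside $\mathcal M_0$.

**Proposition 1.4.** *If a non-special regular cubic is exceptional, then the endomorphism algebra of the Hodge structure $H_1$ is a real quadratic field.*

One might now expect that no regular cubic is exceptional. This is false. Let $\mathcal M_\iota\subset\mathcal M$ be the irreducible $10$-dimensional locus of cubics with equation
$$g(x_0,x_1,x_2)+\sum_{i=0}^2x_i\,Q_i(y_0,y_1,y_2),$$
where $g$ is cubic and the $Q_i$ are quadratic. These are the cubics invariant under an involution with two $3$-dimensional eigenspaces. Their Hodge theory is studied in [Mq].

**Theorem 1.5.** *(i) The general $F\in\mathcal M_\iota$ is regular, and $X_F$ is the Hilbert square of a $K3$ surface of genus $8$.*

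*(ii) For a set of regular cubics $F$ that is dense in $\mathcal M_\iota$ in the usual topology, $H^2(L(F),\mathbb Q)$ and $H^2(X_F,\mathbb Q)$ are Hodge isometric. For these cubics there is a correspondence $\Gamma\in CH^3(F\times X_F)$ such that $[\Gamma]_*:H^4(F,\mathbb Q)\to H^2(X_F,\mathbb Q)$ is an isomorphism.*

**Remark 1.6.** The Zilber–Pink conjecture predicts that $\mathcal M_0$ can be shrunk so as to contain no exceptional cubic. We do not prove this, as we have no bound for the heights of the cubics in Theorem 1.3(ii). Nor do we give equations for the complement of $\mathcal M_0$.

We prove Theorem 1.3 by studying the graph of the two period maps in a product of two Shimura varieties. Part (i) uses a finiteness theorem of Daw and Ren [DR]; see [BKU, BaD] for general results of this kind. Part (ii) follows the Pila–Zannier method, in the form developed in [HP, DR, DO].

Most of the work for Theorem 1.5 is in part (i). Iliev and Ranestad identified $X_F$ with a Hilbert square when $F$ comes from a *general* $K3$ surface of genus $8$. Our surfaces have Picard number at least $10$. We give a criterion for special surfaces in Section 4 and verify it in Section 5. Part (ii) is proved in Section 6, by a density argument of the kind used for Noether–Lefschetz loci (cf. [ES]).

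### 1.1. Notation

Let $q_1$ be the opposite of the intersection form on $H_1$, and $q_2$ the Beauville–Bogomolov form on $H_2$. Both have signature $(2,20)$. We write $\Lambda_i\subset H_i$ for the integral lattices, $\alpha^\dagger$ for the adjoint of a linear map $\alpha$, and $\mathrm{Hg}$ for the Hodge group. Projective spaces parameterize lines.

## 2. The two period maps

In this section we compare the discriminants of $q_1$ and $q_2$, which gives Proposition 1.4. We then bound from below the weakly special closure of any family of cubics (Proposition 2.3). This bound gives Theorem 1.3(i), and is used again in Section 3.

### 2.1. Discriminants

The fourfolds $X_F$ form a locally complete family with a polarization of square $38$; see [IR2] and [Ma, §7]. The $K3^{[2]}$ lattice has discriminant $2$. So, modulo squares, $\det q_2=19$, while $\det q_1=3$.

**Lemma 2.1.** *For every $\mathbb Q$-linear isomorphism $\alpha:H_1\to H_2$, the number $\det(\alpha^\dagger\alpha)$ is not a square. In particular, no $\mathbb Q$-linear map $\alpha$ has $\alpha^\dagger\alpha$ equal to a nonzero scalar.*

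*Proof.* The determinant is $57$ times a square. A scalar in dimension $22$ has square determinant. ∎

*Proof of Proposition 1.4.* Here $H_1$ is simple, and there is a Hodge isomorphism $\alpha:H_1\to H_2$. By [Za], $k=\mathrm{End}(H_1)$ is a totally real or CM field, and $\alpha^\dagger\alpha$ lies in its maximal totally real subfield $k_0$.

Let $m=\dim_{k_0}H_1$. Then $\det(\alpha^\dagger\alpha)$ is the $m$-th power of a rational number, so $m$ is odd. Hence $k=k_0$ and $m\in\{1,11\}$. If $m=1$, all eigenlines of $k$ are real, but $H_1^{1,-1}$ is a nonreal eigenline. So $m=11$ and $[k:\mathbb Q]=2$. ∎

### 2.2. The graph of the period maps

Let $D_i$ be the period domain of $\Lambda_i$, an open subset of a quadric $\check D_i$ of dimension $20$. Let $\mathcal S_i$ be its quotient by a sufficiently small congruence subgroup of the spin group. Then $\mathcal S_i$ is defined over $\overline{\mathbb Q}$, is of general type [Mu], and carries the polarized Kuga–Satake abelian scheme [De].

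Choose a dense affine open subset $M\subset\mathcal M$ of regular cubics without automorphisms. Choose a connected finite étale cover $M'\to M$ on which the period maps $p_i:M'\to\mathcal S_i$ are defined. We take $M$ and $M'$ over $\overline{\mathbb Q}$.

Both $p_i$ are dominant algebraic maps. There are only finitely many such maps [KO], so they are defined over $\overline{\mathbb Q}$. After shrinking $M$, they are étale. Let
$$\mathcal Y\subset\mathcal S_1\times\mathcal S_2$$
be the closure of the image of $p=(p_1,p_2)$. It has dimension $20$.

**Lemma 2.2.** *(i) No proper special subvariety of $\mathcal S_1\times\mathcal S_2$ contains $\mathcal Y$.*

*(ii) If $\mathrm{Hg}(H_1\oplus H_2)\neq \mathrm{Hg}(H_1)\times\mathrm{Hg}(H_2)$ at a point of $\mathcal S_1\times \mathcal S_2$, then the smallest special subvariety containing this point has dimension at most $20$.*

*Proof.* Let $\mathfrak g\subset\mathfrak g_1\oplus\mathfrak g_2$ be the Lie algebras of the three Hodge groups. By Goursat's lemma, $\mathfrak g=\mathfrak g_1\times_{\mathfrak c}\mathfrak g_2$ for a common quotient $\mathfrak c$.

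(i) At a very general point of $\mathcal Y$ we have $\mathfrak g_i=\mathfrak{so}(H_i)$. If $\mathfrak c\ne0$, then $\mathfrak g$ is the graph of an isomorphism. Since $\mathfrak{so}_{22}$ has only one irreducible representation of dimension $22$, there is then a $\mathfrak g$-isomorphism $\alpha:H_1\to H_2$. By Schur's lemma $\alpha^\dagger\alpha$ is a scalar, contradicting Lemma 2.1.

(ii) Let $d,d_1,d_2$ be the dimensions of the Hermitian domains of $\mathfrak g,\mathfrak g_1,\mathfrak g_2$, so that $d\le d_1+d_2$. By [Za], $\mathfrak g_i$ is the orthogonal or unitary algebra of $T_i$ over its endomorphism field.

If $\mathfrak c$ has nonzero center, both algebras are unitary. Their domains are then balls of dimension at most $10$.

Assume that $\mathfrak c$ is semisimple. If $\mathfrak c=\mathfrak g_1^{ad}$, then $d=d_2\le 20$, and similarly if $\mathfrak c=\mathfrak g_2^{ad}$. Otherwise neither $\mathfrak g_i^{ad}$ is $\mathbb Q$-simple. Then both are orthogonal algebras in four variables, and $d_1=d_2=2$. ∎

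For an irreducible subvariety $Y\subset\mathcal Y$, let $\langle Y\rangle$ be the smallest weakly special subvariety containing it. Put $\delta(Y)=\dim\langle Y\rangle-\dim Y$.

**Proposition 2.3.** *There is a proper closed subset $\mathcal Y_1\subset\mathcal Y$, defined over $\overline{\mathbb Q}$, such that $\delta(Y)\ge20$ whenever $\dim Y>0$ and $Y\not\subset\mathcal Y_1$.*

*Proof.* A subvariety of $\mathcal Y$ is *weakly optimal* if every larger irreducible subvariety of $\mathcal Y$ has larger $\delta$. By [DR, Proposition 6.3], there are finitely many special subdomains of $D_1\times D_2$, each with a splitting $D'\times D''$ over $\mathbb Q$, with the following property. If $Y'$ is weakly optimal, then $\langle Y'\rangle$ is the image of $D'\times\{x\}$ for one of them and some $x\in D''$.

Let $\mathcal Y_1$ consist of the points of $\mathcal Y$ that lie in the image of one of these subdomains other than $D_1\times D_2$, or that are not isolated in their fiber over $\mathcal S_1$ or over $\mathcal S_2$. This closed set is defined over $\overline{\mathbb Q}$. It is proper by Lemma 2.2(i) and the dominance of the $p_i$.

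Suppose that $\dim Y>0$ and $\delta(Y)\le19$. A subvariety $Y'\supset Y$ that is maximal with $\delta(Y')\le 19$ is weakly optimal. If its subdomain is proper, then $Y'\subset\mathcal Y_1$.

Otherwise $\langle Y'\rangle$ is a fiber of one of the two projections, or is all of $\mathcal S_1\times\mathcal S_2$. In the first case again $Y'\subset\mathcal Y_1$. The second case would give $\delta(Y')\ge 20$. ∎

We let $\mathcal M_0$ be the complement in $M$ of the image of $p^{-1}(\mathcal Y_1)$.

*Proof of Theorem 1.3(i).* Let $y\in\mathcal Y$ correspond to $F$, and let $Y$ be the smallest subvariety defined over $\overline{\mathbb Q}$ that contains $y$. Then $\dim Y=t$. Special subvarieties are defined over $\overline{\mathbb Q}$, so the smallest one through $y$ contains $Y$. By Proposition 2.3 its dimension is at least $20+t$.

This dimension is also at most $(20-\rho_1)+(20-\rho_2)$, which gives the inequality. By Lemma 2.2(ii),
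$$\mathrm{Hg}(H_1\oplus H_2)=\mathrm{Hg}(H_1)\times\mathrm{Hg}(H_2).$$
The first factor acts nontrivially on $T_1$ and trivially on $T_2$, so $F$ is not exceptional.

The ring $H^*(X_F,\mathbb Q)$ is generated by $H^2$. Hence the two factors act separately on $H^*(F^a)$ and on $H^*(X_F^b)$. The invariants in the tensor product are the tensor product of the invariants, which is the assertion on Hodge classes. ∎

## 3. Exceptional cubic fourfolds over number fields

We first show that an exceptional cubic of small degree and height has a correspondence given by a small matrix (Lemmas 3.1 and 3.2). We then count these cubics and prove Theorem 1.3(ii).

Let $B\ge2$, and let $M'(B)$ be the set of points of $M'$ over the exceptional cubics of degree and height at most $B$. Since $M'\to M$ is finite, these points have degree and height $O(B)$. The letter $c$ denotes constants independent of $B$ and of the point.

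**Lemma 3.1.** *At every $x\in M'(B)$ there is a morphism of Hodge structures $\alpha:\Lambda_1\to\Lambda_2$ that is nonzero on $T_1$ and has norm at most $B^c$ for the Hodge metrics.*

*Proof.* We pass to the Kuga–Satake varieties; compare [Va] for their behavior under similarities. Let $C_i$ be the Clifford algebra of $\Lambda_i$. The abelian variety $A_i$ is $C_{i,\mathbb R}/C_i$, with complex structure given by left multiplication by $J_i=ee'$. Here $e,e'$ is an oriented orthonormal basis of the positive plane defined by the period.

Left multiplication embeds the Hodge structure $\Lambda_i$ in $\mathrm{End}(C_i)$. This embedding has a rational left inverse $r_i$ that is equivariant for the spin group. For $u\in\mathrm{Hom}(A_1,A_2)$ and $u'\in\mathrm{Hom}(A_2,A_1)$, we obtain a morphism of Hodge structures with bounded denominator,
$$\alpha_{u,u'}:H_1\to H_2,\qquad v\mapsto r_2(u\circ v\circ u').$$

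We claim that the bilinear map $(u,u')\mapsto\alpha_{u,u'}|_{T_1}$ is nonzero. Extend $T_1\cong T_2$ to a Hodge isomorphism $\beta:H_1\to H_2$. The operator $a=\beta^\dagger\beta$ is positive definite for the Hodge metric. Hence $g=\beta a^{-1/2}$ is a real isometry commuting with the Hodge Lie algebra $\mathfrak g$ of $H_1\oplus H_2$. It extends to an isomorphism of algebras $u_0:C_{1,\mathbb R}\to C_{2,\mathbb R}$.

Let $\mathfrak g$ act on $C_{i,\mathbb Q}$ by left multiplication, through $\mathfrak{so}(H_i)=\bigwedge^2H_i$. Then $u_0$ is $\mathfrak g$-linear, so it is a real linear combination of rational $\mathfrak g$-linear maps. These maps are complex linear, because $(J_1,J_2)\in\mathfrak g_{\mathbb R}$. Thus $u_0\in\mathrm{Hom}(A_1,A_2)\otimes\mathbb R$, and similarly for $u_0^{-1}$. As $\alpha_{u_0,u_0^{-1}}=g$, the claim follows.

The abelian variety $A=A_1\times A_2$ has a polarization of fixed degree. It is defined over a field of degree $O(B)$, and has Faltings height $O(B)$ by Faltings' comparison of heights. By the theorem of Masser and Wüstholz ([MW], see also [DO, §6]), the discriminant of $\mathrm{End}(A)$ for the Rosati form is polynomially bounded in this degree and this height. The Rosati form is integral and positive definite. So, by Minkowski's theorem, $\mathrm{End}(A)\otimes\mathbb Q$ is spanned by endomorphisms of Rosati norm at most $B^c$.

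By the claim, we can choose $u,u'$ among the components of these endomorphisms with $\alpha_{u,u'}|_{T_1}\ne0$. The Rosati norm is the Hodge norm. The Hodge norms of $r_2$ and of $\Lambda_1\to\mathrm{End}(C_1)$ are constant, by homogeneity of the $D_i$. Clearing the denominator of $\alpha_{u,u'}$ proves the lemma. ∎

**Lemma 3.2.** *There is a finite cover of $M'(\mathbb C)$ by open sets $\Omega$, with holomorphic lifts $(\omega_1,\omega_2):\Omega\to D_1\times D_2$ of $p$ that are definable in $\mathbb R_{an,exp}$. In the corresponding markings, the morphism $\alpha$ of Lemma 3.1 has entries at most $B^c$.*

*Proof.* Choose a normal crossings compactification of $M'$ over $\overline{\mathbb Q}$. Cover it by finitely many polydiscs, each relatively compact in a larger coordinate polydisc, and cut the punctured factors into sectors. The lifts on these sectors are definable by the nilpotent orbit theorem [BKT, §4].

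Let $z_j$ be the local equations of the boundary, and put $\ell=\max_j(2,\log|z_j(x)|^{-1})$. By the Schwarz lemma, the lift of $x$ is at distance at most $c\log\ell$ from a base point. Hence the Hodge metrics at $x$ differ from fixed metrics by a factor at most $\ell^c$. Liouville's inequality gives $\ell\le cB^2$. ∎

*Proof of Theorem 1.3(ii).* Fix $\Omega$, and regard the $\omega_i(x)$ as lines. Let $\mathcal D$ be the definable set of pairs $(\alpha,x)$, with $\alpha$ a real $22\times22$ matrix and $x\in\Omega$ a point over $\mathcal M_0$, such that
$$\alpha^\dagger\alpha\text{ is not a scalar},\qquad \alpha(\omega_1)=\omega_2,\qquad \alpha^\dagger(\omega_2)=\omega_1. \tag{1}$$
By Lemmas 2.1, 3.1 and 3.2, each point $x$ to be counted occurs in such a pair, with $\alpha$ integral of size at most $B^c$.

Suppose that the number of these points is not $O(B^\varepsilon)$. The counting theorem of Habegger and Pila [HP, Corollary 7.2] then gives a real analytic arc $(\alpha(s),x(s))$ in $\mathcal D$, with $\alpha(s)$ semialgebraic and $x(s)$ nonconstant.

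For a fixed complex matrix $\alpha$, the solutions of (1) in $\check D_1\times\check D_2$ form a set of dimension at most $19$. Indeed, $\omega_1$ lies in a proper eigenspace of $\alpha^\dagger\alpha$ and determines $\omega_2$. The matrices $\alpha(s)$ lie on a complex algebraic curve. So the lift of the arc $x(s)$ lies in an algebraic subset of $\check D_1\times\check D_2$ of dimension at most $20$.

Complexifying the arc gives a germ of holomorphic curve $\Delta\subset D_1\times D_2$ in the same subset. Let $Y\subset\mathcal Y$ be the Zariski closure of its image. The Ax–Schanuel theorem [MPT], applied in $\langle Y\rangle$, states that
$$\dim\Delta^{Zar}+\dim Y\ \ge\ \dim\Delta+\dim\langle Y\rangle .$$
Hence $\delta(Y)\le19$. But $\dim Y>0$ and $Y\not\subset\mathcal Y_1$, which contradicts Proposition 2.3. ∎

## 4. Apolarity and $K3$ surfaces of genus 8

In this section we recall the construction of [IR], and give a criterion for it to produce a regular cubic (Proposition 4.3). The criterion is applied in Section 5.

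Let $U=\mathbb C^6$ and $G=G(2,U)\subset\mathbb P(\bigwedge^2U)$. We now view $V$ as a subspace of $\bigwedge^2U^*$, and put $S=G\cap\mathbb P(V^\perp)$. We call $V$ *admissible* if it contains no form of rank $2$, the intersection defining $S$ is transverse, and the $K3$ surface $S$ contains no line. We assume this throughout the section.

The morphism
$$\psi:\mathbb P(V)\to\mathbb P(\textstyle\bigwedge^4U^*)=\mathbb P(\bigwedge^2U),\qquad \omega\mapsto\omega^2,$$
sends a form of rank $4$ to its kernel. It is given by $15$ independent quadrics. They generate the apolar ideal of a cubic $f=f_V\in S^3V$, as the quotient by them is an Artinian reduction of the coordinate ring of $G(2,U^*)$.

The scheme of pairs $(\omega,K)\in\mathbb P(V)\times G$ with $K\subset\ker\omega$ embeds in each factor. For the first factor, this holds because $\omega$ has rank at least $4$. The fibers over the second factor are linear spaces. They contain no line, since every pencil in $\bigwedge^2(U/K)^*$ contains a form of rank $2$.

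Let $\xi\in S^{[2]}$, and let $\mathbb P(P)$ be the line it spans. This line is not contained in $G$, so $P\subset\bigwedge^2W$ for a unique $4$-dimensional subspace $W\subset U$. Let $N\subset\bigwedge^2W$ be the orthogonal of $P$ for the wedge product, and put $Q=\mathbb P(N)\cap G$. The quadric surface $Q$ is smooth if $\xi$ is reduced. Otherwise it is a cone with vertex at the support of $\xi$.

Let $\mathcal K$ be the tautological subbundle on $Q$. Since $P\subset\mathcal K\wedge W$, we have a vector bundle $\mathcal E=(\mathcal K\wedge U)/P$ of rank $7$. Define $Z_\xi\subset\mathbb P(V)\times Q$ as the zero scheme of the evaluation map $\mathcal O(-1)\boxtimes\mathcal E\to\mathcal O$.

The scheme $Z_\xi$ consists of the pairs with $K\subset\ker\omega$, so it embeds in $\mathbb P(V)$ and in $Q$. It avoids the vertex of $Q$, since by transversality no point of $S$ is the kernel of a form in $V$. As a set, $Z_\xi=\psi^{-1}(\mathbb P(N))$.

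**Lemma 4.1.** *Assume that $Z=Z_\xi$ is finite. Then it is a local complete intersection of length $10$, it imposes independent conditions on quadrics, and $I_Z(2)=\psi^*N^\perp$.*

*Proof.* The scheme $Z$ has the expected codimension, so it is a local complete intersection and its Koszul complex is exact. With $\mathcal F=(\mathcal K\wedge W)/P$, there are exact sequences
$$0\to\mathcal F\to\mathcal E\to\mathcal K^{\oplus2}\to0,\qquad 0\to\mathcal F\to\mathcal O_Q^{\oplus 4}\to\mathcal O_Q(1)\to0 .$$
Since $c_1(\mathcal K)^2=2$ and $c_2(\mathcal K)=1$, the length of $Z$ is $c_2(\mathcal E)=10$.

Twist the Koszul complex by $\mathcal O_{\mathbb P(V)}(2)$. The terms $\mathcal O(2-i)\boxtimes\bigwedge^i\mathcal E$ with $3\le i\le7$ have no cohomology. So $Z$ imposes independent conditions on quadrics if $H^1(\mathcal E)=H^2(\bigwedge^2\mathcal E)=0$.

The second sequence gives $H^1(\mathcal F)=H^2(\mathcal F(-1))=0$. The bundles $\mathcal K(-j)$ with $0\le j\le3$ have no cohomology on $G(2,W)$, so $\mathcal K$ and $\mathcal K(-1)$ have none on $Q$. Hence $H^1(\mathcal E)=0$.

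Both $\mathcal F(1)$ and $\mathcal K(1)$ are globally generated. Therefore $\mathcal E\otimes\mathcal E$ is filtered by quotients of sums of copies of $\mathcal F(-1)$ and $\mathcal K(-1)$. As $Q$ is a surface, $H^2(\mathcal E\otimes\mathcal E)=0$.

Thus $I_Z(2)$ has dimension $11$, and so equals its subspace $\psi^*N^\perp$. ∎

**Lemma 4.2.** *If $Z=Z_\xi$ is finite, then it is apolar to $f$, and no proper subscheme of $Z$ is.*

*Proof.* For general $V$ and $\xi$, there are ten points apolar to $f$ whose images under $\psi$ span $\mathbb P(N)$; this is how the isomorphism $S^{[2]}\cong X_F$ is defined in [IR, IR2]. By Lemma 4.1 these points form $Z_\xi$. The pairs $(V,\xi)$ with $Z_\xi$ finite form an irreducible variety. On it $\dim I_{Z_\xi}(3)$ is constant, so apolarity is a closed condition. This proves the first assertion.

Suppose that $Z'\subset Z$ is apolar of length $9$. The $12$ quadrics through $Z'$ annihilate $f$, so they are pulled back by $\psi$. Hence $Z'$ lies in a plane section of $Q$.

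On the other hand, $Z\subset Q$ is the locus where $\mathcal E\to V^*\otimes\mathcal O_Q$ drops rank. The maximal minors give a map $\mathcal E^*(-3)\to\mathcal O_Q$, and $\mathcal E^*$ is globally generated. So the sections of $\mathcal O_Q(3)$ containing $Z$ have finite base locus. It follows that $Z$ meets a conic in length at most $6$, a contradiction. ∎

**Proposition 4.3.** *Assume that all the $Z_\xi$ are finite. Assume also that one of them is reduced, and that no nonzero cubic is singular along it. Then $\pi$ is smooth along $\pi^{-1}[f]$, and $\pi^{-1}[f]=VSP(F,10)\cong S^{[2]}$.*

*Proof.* Let $\mathcal H$ be the open subset of the Hilbert scheme formed by the local complete intersections that impose independent conditions on cubics. It is smooth and irreducible of dimension $50$. Let $\mathcal I$ be the bundle of rank $46$ on $\mathcal H$ with fibers $I_Z(3)$. As in [RV, §3], the part of $\pi^{-1}[f]$ in $\mathcal H$ is the zero scheme of a section $\sigma$ of $\mathcal I^*$.

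The $Z_\xi$ form a flat family $\varphi:\mathcal Z\to S^{[2]}$. It defines a morphism $j:S^{[2]}\to\mathcal H$, and $\sigma$ vanishes on its image. From $I_Z(2)$ we recover in turn $N$, its support $W$, its orthogonal $P$, and $\xi=\mathbb P(P)\cap G$. This works in families, so $j$ is a closed immersion.

The differential of $\sigma$ maps the normal bundle of $j$ to $j^*\mathcal I^*$. Both bundles have rank $46$. We claim that they have the same first Chern class.

Let $\eta$ be the class of the norm of $\mathcal O_{\mathcal Z}(1)$, and let $e=c_1(\varphi_*\mathcal O_{\mathcal Z})$. By duality, $f$ defines a section of $\omega_\varphi(-3)$, which vanishes nowhere by Lemma 4.2. So $\omega_\varphi=\mathcal O(3)$. Since $\varphi_*\omega_\varphi=(\varphi_*\mathcal O)^*$, we get $3\eta+2e=0$. By adjunction, the normal bundle $\mathcal N$ of $\mathcal Z$ in $S^{[2]}\times\mathbb P(V)$ has determinant $\mathcal O(9)$. Hence
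$$c_1(j^*T_{\mathcal H})=c_1(\varphi_*\mathcal N)=9\eta+5e=3\eta+e=c_1(j^*\mathcal I^*).$$
As $c_1(S^{[2]})=0$, this proves the claim.

The determinant of $d\sigma$ therefore vanishes everywhere or nowhere. At a reduced $Z_\xi$, all ten coefficients of $f$ are nonzero by Lemma 4.2. The cokernel of $d\sigma$ is then dual to the space of cubics singular along $Z_\xi$. So by hypothesis the determinant vanishes nowhere.

Thus $j(S^{[2]})$ is a connected component of $\pi^{-1}[f]$, along which $\pi$ is smooth. The general fiber of $\pi$ is connected, so all fibers are connected by Zariski's theorem. Hence $\pi^{-1}[f]=j(S^{[2]})$.

Finally, $f$ is not a sum of nine cubes, for otherwise $\pi^{-1}[f]$ would have dimension at least $5$. So any ten points apolar to $f$ impose independent conditions on cubics, and they define a point of $\pi^{-1}[f]$. The general $Z_\xi$ is reduced, so this fiber is $VSP(F,10)$. ∎

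## 5. Cubic fourfolds with an involution

In this section we verify the hypotheses of Proposition 4.3 for a general $V$ that is stable under an involution. This proves Theorem 1.5(i).

Let $\iota$ be an involution of $U$ with eigenspaces $U_+$ and $U_-$ of dimension $3$. Its eigenspaces on $\bigwedge^2U^*$ are $\bigwedge^2U_+^*\oplus\bigwedge^2U_-^*$ and $U_+^*\otimes U_-^*$. Let
$$\mathcal G=G(3,6)\times G(3,9)$$
be the $27$-dimensional variety of subspaces $V=V_+\oplus V_-$ with $\dim V_\pm=3$.

A general $V_+$ is the graph of an isomorphism $\bigwedge^2U_+^*\to\bigwedge^2U_-^*$. We may therefore identify $U_+$ and $U_-$ with one space $E$, so that $V_+$ consists of the forms
$$\omega_e=(e\lrcorner\,\mathrm{vol},\,e\lrcorner\,\mathrm{vol}),\qquad e\in E.$$
The kernel of $\omega_e$ is the point $e\otimes e$ of $\mathbb P(U_+\otimes U_-)$.

**Lemma 5.1.** *A general $V\in\mathcal G$ is admissible. The fixed locus of $\iota$ on $S$ is a smooth elliptic sextic $C\subset\mathbb P(U_+)\times\mathbb P(U_-)$.*

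*Proof.* The group $GL_6\times GL_9$ acts transitively on $\mathcal G$, and on the complement of the two eigenspaces in $\mathbb P^{14}$. By Kleiman's theorem, on this complement $V$ has no form of rank $2$ and the intersection defining $S$ is transverse.

Each of the Grassmannians $G(2,U)$ and $G(2,U^*)$ meets the invariant $\mathbb P^5$ in two planes, and the anti-invariant $\mathbb P^8$ in a Segre fourfold. So $V_+$ and $V_-$ contain no form of rank $2$, and the fixed locus is a general linear section $C$ of the Segre fourfold.

If transversality failed at a point of $C$, that point would be the kernel of a form in $V_+$ or in $V_-$. The first case is excluded because $C$ misses the surface of points $e\otimes e$. The second is excluded by Bertini's theorem.

It remains to exclude lines. The lines in $G$ depend on $11$ parameters, and a line without fixed point imposes $12$ conditions on $V$. The lines in $G$ meeting the Segre fourfold depend on $8$ parameters, and such a line with a single fixed point imposes $9$ conditions. A line in $S$ with two fixed points would lie in $C$. ∎

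### 5.1. Finiteness of the apolar schemes

**Proposition 5.2.** *For a general $V\in\mathcal G$, all the schemes $Z_\xi$ are finite.*

We first describe what happens when $Z_\xi$ is infinite. Let $V_W\subset V$ be the space of forms vanishing on $W$. Its dimension equals that of $V^\perp\cap\bigwedge^2W$. This is $2$ or $3$, since $S$ contains no quadric surface.

The map $\psi$ embeds $\mathbb P(V_W)$ in $G(2,W)$. If $\dim V_W=3$, the image is a Veronese surface spanning $\mathbb P(\bigwedge^2W)$, because the projected Veronese surface in $\mathbb P^4$ lies on no quadric.

**Lemma 5.3.** *Let $V$ be admissible and $Z_\xi$ infinite. Then $Z_\xi$ contains a line $\mathbb P(\Pi)$ with $\Pi\subset V_W$. There is a basis $a_1,a_2,b_1,b_2,c_1,c_2$ of $U$ such that $W=\langle a_1,a_2,b_1,b_2\rangle$,*
$$\Pi=\langle\theta_1,\theta_2\rangle,\qquad \theta_i=a_i^*\wedge c_1^*+b_i^*\wedge c_2^*,\qquad P=\langle a_1\wedge a_2,\ \zeta\rangle,$$
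*and $\zeta$ is either $b_1\wedge b_2$ or $a_1\wedge b_2+b_1\wedge a_2$.*

*Proof.* Let $\Delta\subset Z_\xi$ be an irreducible curve. On $\Delta$, restriction of forms to $W$ defines a map
$$\mathcal O_{\mathbb P(V)}(-1)\to\textstyle\bigwedge^2(W/\mathcal K)^*\cong\mathcal O_Q(-1)\cong\mathcal O_{\mathbb P(V)}(-2).$$
This map is zero, so $\Delta\subset\mathbb P(V_W)$. Since $\psi(\Delta)$ lies in $\mathbb P(N)=\mathbb P^3$, the remarks above show that $\Delta$ is a line $\mathbb P(\Pi)$.

Consider the contraction $\Pi\otimes U/W\to W^*$. If it is not bijective, the kernels of the forms in $\Pi$ share a vector $a$. These kernels form a conic, so they span $a\wedge W$. Then $P\subset(a\wedge W)^\perp=a\wedge W$, and $S$ contains a line, a contradiction.

Hence $W=\Pi^*\otimes(U/W)^*$. In the decomposition $\bigwedge^2W\cong S^2\Pi^*\oplus S^2(U/W)^*$, the kernels span the first summand. So $P$ lies in the second summand, where it is a secant or a tangent line of the conic of squares. This gives the normal form. ∎

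We call such a pair $(\Pi,P)$ *bad*. Each of $\Pi$ and $P$ determines $W$. The choices of $W$, $\Pi$ and $P$ show that bad pairs depend on $8+14+2=24$ parameters.

*Proof of Proposition 5.2.* We must show that for a general $V$ there is no bad pair with $\Pi\subset V\subset P^\perp$. We consider only those $V$ that satisfy Lemma 5.1.

*First case: $W$ is not $\iota$-stable.* Let $\iota$ vary in its conjugacy class, which has dimension $18$. The pairs $(\iota,V)$ then depend on $45$ parameters. It suffices to show that a fixed bad pair is compatible with at most a $20$-dimensional family of them.

Neither $\Pi$ nor $P$ is stable, so each contains at most one eigenline. An eigenvector in $P$ has rank $2$, since otherwise its support $W$ would be stable. So it is a point of $C$, and is anti-invariant.

Let $l_+$ and $l_-$ be the numbers of invariant and anti-invariant lines in $\Pi$, and $m$ the number of eigenlines in $P$. The spaces $V_\pm$ contain the projections of $\Pi$ and annihilate those of $P$. So for a given $\iota$, the space $V$ depends on at most $(1+l_-)(1+m)+4(1+l_+)$ parameters. We claim the following bounds, each column of which has sum at most $20$.

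| $(l_+,l_-,m)$ | $(0,0,0)$ | $(0,0,1)$ | $(0,1,0)$ | $(0,1,1)$ | $(1,0,0)$ | $(1,0,1)$ |
|---|---|---|---|---|---|---|
| parameters for $V$ | 5 | 6 | 6 | 8 | 9 | 10 |
| parameters for $\iota$ | 15 | 14 | 13 | 12 | 11 | 10 |

The involutions that preserve a given plane, with eigenvalues $1$ and $-1$ on it, depend on $2+8+4=14$ parameters. The three terms count the action on the plane, the action on the quotient, and the extension. Since $\mathbb P(P)\cap G$ is finite, this gives the column $(0,0,1)$.

Suppose that a given form $\omega$ of rank $4$, with kernel $K$, is an eigenvector. Then $\iota$ is symplectic or antisymplectic on $U/K$, with two eigenspaces of dimension $2$. These involutions form irreducible families of dimension $2+4+4=10$ and $2+6+4=12$ respectively. Letting $\omega$ vary in $\mathbb P(\Pi)$ adds one parameter. If $m=1$, then $\iota$ also preserves the line in which $K$ meets a plane of $\mathbb P(P)\cap G$, and this removes one parameter. This gives the last four columns.

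For the first column, note that $\Pi$ must annihilate $\iota P$. Put $A=\langle a_1,a_2\rangle$. The map $\iota\mapsto\iota A$ is equivariant for the stabilizer of $A$, which has three orbits on $G$.

- The condition $\iota A=A$ leaves at most $14$ parameters.
- The condition $\dim(A\cap\iota A)=1$ forces $A$ to meet $U_+$ or $U_-$, which leaves $16$ parameters. The condition that $\iota A$ be isotropic for $\Pi$ removes at least one more, since $\theta_1(a_1,c_1)\ne0$.
- Suppose that $A\cap\iota A=0$. The planes isotropic for $\Pi$ form a linear section of $G$ of codimension $2$. It is singular only along the conic of kernels, hence irreducible. The fibers of $\iota\mapsto\iota A$ over this orbit are irreducible of dimension $10$. So the involutions with $\iota A$ isotropic form an irreducible family of dimension $16$. This family contains the involution
$$a_i\leftrightarrow c_i,\qquad b_1\mapsto b_1,\qquad b_2\mapsto -b_2+a_2+c_2,$$
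for which $\theta_1(\iota\zeta)=1$ for both choices of $\zeta$. Hence at most $15$ parameters remain.

*Second case: $W=W_+\oplus W_-$ is stable.* We fix $V_+$ and let $V_-$ vary in $G(3,9)$, which has dimension $18$.

If $W_+=U_+$, then $P\subset U_+\otimes W_-$, and $\mathbb P(P)$ is a line in $S$. The same happens if $W_-=U_-$. So $W_+$ and $W_-$ are planes in $E$.

Suppose that $W_+\ne W_-$. Then $V^\perp\cap\bigwedge^2W$ lies in $W_+\otimes W_-$, and it has dimension $2$ because $C$ contains no conic. Hence $\Pi=V_W=\langle\omega_e,\beta\rangle$, with $e\in W_+\cap W_-$ and $\beta\in V_-$. The space $P$ is the orthogonal in $W_+\otimes W_-$ of the kernels of these two forms. There are $4$ parameters for $W$, then $4$ for $\beta$, and $8$ for $V_-$ with $\beta\in V_-\subset P^\perp$. The total is $16<18$.

Suppose that $W_+=W_-$ and $\dim V_W=2$. Then $\Pi=\{\omega_e: e\in W_+\}$, and the kernels span $S^2W_+$. The anti-invariant line of $P$ must therefore be the line of skew tensors in $W_+\otimes W_+$. But a general $V_-$ annihilates no nonzero skew tensor of $E\otimes E$.

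Suppose finally that $W_+=W_-$ and $\dim V_W=3$. Then
$$V_W=\{\omega_e:e\in W_+\}\oplus\mathbb C\beta,\qquad V^\perp\cap\textstyle\bigwedge^2W=\mathbb C\gamma\oplus P_-.$$
Here $\gamma$ is invariant of rank $4$, and $P_-\subset W_+\otimes W_-$ has dimension $2$. The data $(W,\beta,P_-,V_-)$ depend on $2+4+4+8=18$ parameters.

The conic $\psi(\mathbb P(\Pi))$ is orthogonal to $P$, so one of its points is orthogonal to all of $\mathbb C\gamma\oplus P_-$. It suffices to show that for given $W$ and $\beta$ and a general $P_-$, no point of $\psi(\mathbb P(V_W))$ has this property.

This Veronese surface meets $\gamma^\perp$ in a curve. The curve avoids the two points $\bigwedge^2W_\pm$, which are not orthogonal to $\gamma$. So it projects regularly to $\mathbb P(W_+\otimes W_-)=\mathbb P^3$, and its image misses the general line $\mathbb P(P_-^\perp)$. ∎

### 5.2. Transversality

**Lemma 5.4.** *The cubic $f_V$ attached to a general $V\in\mathcal G$ is a general member of $\mathcal M_\iota$.*

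*Proof.* Fix the abstract space $V=V_+\oplus V_-$. The equivariant embeddings $\phi:V\to\bigwedge^2U^*$ depend on $45$ parameters. The rational map $\phi\mapsto[f_\phi]$ takes values in one of the two eigenspaces $\mathbb P^{27}\subset\mathbb P(S^3V)$. Each of them parameterizes $\mathcal M_\iota$, as they are exchanged by $\iota\mapsto-\iota$. It suffices to show that the fibers have dimension at most $18$.

Let $R$ be the coordinate ring of $G'=G(2,U^*)$, and let $\Omega_R$ be its module of differentials. The apolar algebra $\bar R=R/(V^\perp)$ is Gorenstein with socle in degree $3$. A tangent vector to a fiber is a derivation $R\to\bar R$ of degree $0$. The space of these derivations is dual to
$$(\Omega_R)_3\,/\,V^\perp\cdot(\Omega_R)_2. \tag{2}$$

The sheaf $\widetilde\Omega$ associated with $\Omega_R$ is an extension of $\mathcal O_{G'}$ by $\Omega_{G'}$. For $k=2,3$, Pieri's rule and Bott's theorem show that $(\Omega_R)_k$ and $H^0(\widetilde\Omega(k))$ both equal $S_{k,k}U\oplus S_{k,k-1,1}U$. The natural map between them is nonzero on both summands, as one sees on $x^{k-1}dx$ and $x^{k-2}(x\,dy-y\,dx)$. So it is an isomorphism.

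The nine linear forms in $V^\perp$ have no common zero on $G'$. Their Koszul complex filters (2) by subquotients of
$$\textstyle\bigwedge^iV^\perp\otimes H^{i-1}(\widetilde\Omega(3-i)),\qquad 2\le i\le9 .$$
By Bott's theorem, the only intermediate cohomology of the twists of $\mathcal O_{G'}$ and $\Omega_{G'}$ is $H^1(\Omega_{G'})$. So only $i=9$ contributes.

The group $H^8(\widetilde\Omega(-6))$ is dual to $H^0(\widetilde\Omega^*)=\mathfrak{gl}(U)$. All these identifications are compatible with $\iota$ up to sign. Both eigenspaces of $\iota$ on $\mathfrak{gl}(U)$ have dimension $18$, which gives the bound. ∎

**Lemma 5.5.** *Let $V\in\mathcal G$ be general, and let $\xi$ consist of two general points $A,A'$ of $C$. Then $Z_\xi$ is reduced, and no nonzero cubic is singular along it.*

*Proof.* We may fix a stable decomposition $U=A\oplus A'\oplus A''$, with eigenvalues $1$ and $-1$ on each summand, and take $V$ general in $P^\perp$. In bases of eigenvectors, a form in $P^\perp$ has three $2\times2$ blocks
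$$x\in A^*\otimes A'^*,\qquad y\in A^*\otimes A''^*,\qquad z\in A'^*\otimes A''^*,$$
and one further coordinate in $\bigwedge^2A''^*$. The involution fixes the diagonal entries of the blocks and changes the sign of the other entries.

The quadrics $\psi^*N^\perp$ are the $2\times2$ minors of $(x\,|\,y)$ and $({}^tx\,|\,z)$. They define a subscheme $\Sigma$ of the $\mathbb P^{11}$ with coordinates $x,y,z$. It is smooth of dimension $6$ where $x\ne0$, and its part with $x=0$ has dimension $5$. It meets each eigenspace $\mathbb P^5$ in dimension $2$.

The projection of $V$ to $\mathbb C^{12}$ is a general point of $G(3,6)\times G(3,6)$. By Kleiman's theorem, $Z_\xi=\mathbb P(V)\cap\Sigma$ is reduced and contains no fixed point. Hence
$$f=\sum_{j=1}^5\big(l_j^3+\epsilon\,(\iota l_j)^3\big),$$
where $\epsilon$ is the eigenvalue of $f$. The $l_j$ are nonzero by Lemma 4.2.

This formula defines a map from $V^5$ to the $\epsilon$-eigenspace of $S^3V$. By Lemma 5.4 and generic smoothness, $f$ is a regular value of this map. That is, no nonzero cubic of eigenvalue $\epsilon$ is singular along $Z_\xi$.

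Now exchange the two rows of $(x\,|\,y)$ and the two columns of $z$. This automorphism of $\mathbb C^{12}$ preserves $\Sigma$ and anticommutes with $\iota$. It sends a general point of $G(3,6)\times G(3,6)$ to a general point, and it reverses the eigenvalues of cubics. So no nonzero cubic of eigenvalue $-\epsilon$ is singular along $Z_\xi$ either. The cubics singular along $Z_\xi$ form an $\iota$-stable space, which is therefore zero. ∎

*Proof of Theorem 1.5(i).* By Lemma 5.1, Proposition 5.2 and Lemma 5.5, a general $V\in\mathcal G$ satisfies the hypotheses of Proposition 4.3. By Lemma 5.4, $f_V$ defines a general member of $\mathcal M_\iota$. It is smooth, since the Fermat cubic is invariant under a product of three disjoint transpositions. ∎

## 6. Proof of Theorem 1.5(ii)

Let $V\in\mathcal G$ be general, with cubic $F$ and $K3$ surface $S$, so that $X_F=S^{[2]}$. Let $\Lambda$ be the anti-invariant part of $H^4(F,\mathbb Z)$, with the opposite of the intersection form. Let $\Lambda'$ be the anti-invariant part of $H^2(S,\mathbb Z)$.

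**Lemma 6.1.** *The lattices $\Lambda$ and $\Lambda'$ have signature $(2,10)$, and their complexifications contain $H^{3,1}(F)$ and $H^{2,0}(S)$ respectively. The two lattices are isometric over $\mathbb Q$.*

*Proof.* Choose the sign of $\iota$ on $V$ so that $f$ is invariant. Then $\det\iota=-1$. By Griffiths' residue description, $H^{3,1}(F)$ is anti-invariant. Also, the anti-invariant part of $H^{2,2}(F)$ is the invariant part of the Jacobian ring in degree $3$, which has dimension $28-18=10$.

On $S$, the involution fixes a curve, so it is antisymplectic. Its fixed locus $C$ has Euler number $0$. By the Lefschetz formula its trace on $H^2(S)$ is $-2$, so $\Lambda'$ has rank $12$. The polarization is invariant, which gives the signature.

Both lattices are eigenlattices of involutions of unimodular lattices. So each has determinant $2^a$, where $a$ is the dimension of its radical modulo $2$. Both are even, so their forms modulo $2$ are alternating, and $a$ is even.

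Thus both determinants are squares, and the two lattices are isometric over $\mathbb R$ and over $\mathbb Q_p$ for every odd $p$. By Hilbert reciprocity and the Hasse–Minkowski theorem, they are isometric over $\mathbb Q$. ∎

By Lemma 5.4 and the local Torelli theorem, there is a $10$-dimensional polydisc $\Delta\subset\mathcal G$, centered at $V$, on which the period map $\tau$ of $\Lambda$ is an open embedding. We take $\Delta$ so small that Theorem 1.5(i) holds at all its points. Let $\tau'$ be the period map of $\Lambda'$ on $\Delta$.

Choose a real isometry $g_0:\Lambda_{\mathbb R}\to\Lambda'_{\mathbb R}$ with $g_0\tau(0)=\tau'(0)$. Composing $g_0$ with rotations of the positive plane at $\tau(0)$ multiplies the invertible map $d(g_0\tau)_0$ by arbitrary complex numbers of modulus $1$. We may therefore assume that $d(g_0\tau)_0-d\tau'_0$ is invertible. By the implicit function theorem, for every isometry $g$ close to $g_0$, the equation
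$$g\,\tau(x)=\tau'(x)$$
has a solution $x$ close to $0$.

Rational isometries exist by Lemma 6.1. They are dense among the real ones, since orthogonal groups are generated by reflections. So there are points $x$ arbitrarily close to $0$ at which $\Lambda_{\mathbb Q}$ and $\Lambda'_{\mathbb Q}$ are Hodge isometric. As $V$ was general, the corresponding cubics are dense in $\mathcal M_\iota$.

Let $F$ be one of these cubics. By [BD], $\Lambda_{\mathbb Q}$ embeds isometrically in $H^2(L(F),\mathbb Q)$. Likewise $\Lambda'_{\mathbb Q}$ embeds in $H^2(S^{[2]},\mathbb Q)$. Both orthogonal complements consist of Hodge classes, and the two ambient quadratic spaces are isometric. By Witt's theorem, $g$ extends to a Hodge isometry
$$H^2(L(F),\mathbb Q)\to H^2(X_F,\mathbb Q).$$

Markman [Mk] proved that every rational Hodge isometry between the second cohomology groups of projective varieties of $K3^{[n]}$ type is induced by an algebraic correspondence. Composing this correspondence with the universal line of $F$, and clearing denominators, gives $\Gamma$. ∎
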